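# Rationality of Maass-type automorphic cohomology along Shimura curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define a notion of rationality for the cohomology classes of Maass type on the Griffiths–Schmid varieties of U(2,1), using their Taylor expansions along Shimura curves. We prove that the rational classes form a $\overline{\mathbb Q}$-structure on the whole endoscopic part of this cohomology, and on the adjoint lifts of all Maass forms of solvable Galois type. Any representation containing a non-zero rational class has algebraic Hecke eigenvalues. We also obtain a rational structure in degree two, and prove the generation by cup products expected by Carayol in the non-compact case.

&nbsp;

The group U(2,1) has a degenerate limit of discrete series which is invisible in the cohomology of Picard surfaces. Carayol found it in degrees one and two of the coherent cohomology of a non-algebraic threefold, the Griffiths–Schmid variety [Ca1]. The corresponding automorphic forms are said to be *of Maass type*. They include the adjoint lifts of classical Maass forms of eigenvalue $1/4$. Their Hecke eigenvalues should be algebraic, and one would like to see this in a geometric rational structure on the cohomology.

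In [Ca3], Carayol defined boundary coefficients for classes of degree one and proved a rationality theorem for the classes which come from Picard modular forms. He left open the classes of Maass type, which motivate the theory. The geometry has since been extended to other groups [GGK], [Ke], but to my knowledge no rationality theorem for these classes has been proved.

This article gives such a theorem. The threefold contains compact Shimura curves, and near each of them it is an open subset of a flat vector bundle. A class of degree one therefore has a Taylor expansion along the curve, with coefficients in the $H^1$ of automorphic vector bundles. Hodge theory gives these groups a $\overline{\mathbb Q}$-structure, with no constant left to choose. We call a class *rational* if all its coefficients, of all orders and along all these curves, are rational.

This imposes infinitely many conditions on a finite-dimensional space. The main result, Theorem 3, is that the solutions span every endoscopic representation of Maass type, including those attached to icosahedral forms of weight one. They also span every representation of Maass type induced from characters of CM fields. The reason is that the square of a coefficient is a central $L$-value divided by a power of a CM period, and Hodge theory supplies exactly the right power (Theorem 2).

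I do not prove that all forms of Maass type have algebraic eigenvalues: the forms covered by Theorem 3 are already attached to Artin representations. For the other forms, that conjecture would follow from the same geometric statement (Corollary 1).

Several ideas are borrowed. The restriction of automorphic classes to these Shimura curves was introduced by Carayol [Ca4]. Testing rationality on Shimura subvarieties, and the Poincaré series argument of §3, are due to Harris [Ha2], [Ha3]. The use of the Ichino–Ikeda formula for period relations follows [Ha4] and [GL]. These last four works concern algebraic varieties, where the rational structure exists beforehand.

In §1 we describe the classes, and in §2 their coefficients. In §3 we show that the coefficients determine the class. The necessary $L$-values are computed in §4, and the main theorem is proved in §5. Degree two is treated in §6.

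## 1. Automorphic cohomology of Maass type

**(1.1)** Let $F\subset\mathbb C$ be an imaginary quadratic field with quadratic character $\eta$. Let $V$ be a hermitian space over $F$ of signature $(2,1)$, and let $G=U(V)$. For a group $X$ over $\mathbb Q$ we write $[X]=X(\mathbb Q)\backslash X(\mathbb A)$. We write $a\approx b$ for $a\in\overline{\mathbb Q}^\times b$.

Let $\Omega$ be the space of flags $(p,L)$ in $V_{\mathbb R}\simeq\mathbb C^3$ such that the line $p$ is positive and the plane $L$ is indefinite. For a neat compact open subgroup $U\subset G(\mathbb A_f)$, the Griffiths–Schmid variety is
$$M_U=G(\mathbb Q)\backslash\,\Omega\times G(\mathbb A_f)/U .$$
Let $\mathcal F$ be the line bundle with fibre $p\otimes(V_{\mathbb R}/L)^\vee$. It is the bundle $\mathcal F_{-1,-1}$ of [Ca3], and its square is the canonical bundle.

A *frame* is an orthogonal basis $(e_1,e_2,e_3)$ of $V_{\mathbb R}$ with norms $1,-1,1$. It determines the flag $(\mathbb Ce_1,\mathbb Ce_1+\mathbb Ce_2)$. A base frame identifies the set of frames with $G(\mathbb R)$. Our functions on $G(\mathbb R)$ are really functions on frames, so we may change the base frame freely.

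The elementary matrices $E_{ij}\in\mathfrak{gl}_3(\mathbb C)$ act by right differentiation. A function has *weight* $(a,b,c)$ if it transforms on the right by the character $t_1^at_2^bt_3^c$ of the diagonal torus. The antiholomorphic tangent space of $\Omega$ is spanned by $E_{12},E_{13},E_{23}$. Thus a $(0,1)$-form with values in $\mathcal F$ is a triple $(c_{12},c_{13},c_{23})$ of functions, of weights $(0,-1,1)$, $(0,0,0)$ and $(-1,1,0)$.

**(1.2)** Let $\mathcal M$ be the space of cusp forms $\varphi$ on $[G]$ which are invariant under the stabilizer $K\subset G(\mathbb R)$ of $\mathbb Ce_2$ and satisfy
$$(E_{12}E_{21}+E_{23}E_{32})\varphi=-\varphi. \tag{1}$$
These are the Laplace eigenfunctions on the ball whose eigenvalue is the bottom of the continuous spectrum. Each $\mathcal M^U$ is finite-dimensional.

**Proposition 1.** *For $\varphi\in\mathcal M$, the form $\omega_\varphi=(E_{32}\varphi,\ \varphi,\ -E_{21}\varphi)$ is $\bar\partial$-closed.*

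*Proof.* The equations to be checked are
$$E_{12}c_{13}=E_{13}c_{12},\qquad E_{23}c_{13}=E_{13}c_{23},\qquad E_{12}c_{23}-E_{23}c_{12}=c_{13}.$$
The first two follow from $E_{13}\varphi=0$, $[E_{13},E_{32}]=E_{12}$ and $[E_{13},E_{21}]=-E_{23}$. The third is (1). ∎

The classes of the $\omega_\varphi$ in $H^1(M_U,\mathcal F)$ are the cuspidal classes of Maass type (cf. [Ca1]).

**(1.3)** Let $\Pi_\infty$ be the spherical principal series with parameter zero. We realize it on functions on the isotropic cone such that $f(\lambda\zeta)=|\lambda|^{-2}f(\zeta)$. The norm is the $L^2$-norm for the probability measure on the sphere $\{\zeta_2=1,\ |\zeta_1|^2+|\zeta_3|^2=1\}$. The spherical vector $v=|\zeta_2|^{-2}$ satisfies (1).

By Rogawski's classification [Ro], $\mathcal M$ is a multiplicity-free sum of spaces $\mathcal M(\Pi)\simeq\Pi_f$, where $\Pi$ runs over the cuspidal representations with archimedean component $\Pi_\infty$. The base change $\Pi_F$ to $GL_3(\mathbb A_F)$ is an isobaric sum of distinct conjugate self-dual cuspidal representations, and its archimedean parameter is trivial. We call $\Pi$ *endoscopic* if $\Pi_F$ is not cuspidal.

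## 2. Taylor coefficients along Shimura curves

**(2.1) The curves.** Let $W\subset V$ be an indefinite plane which is anisotropic over $F$. Put $D=W^\perp$ and $H=U(W)$. Take a base frame made of positive real multiples of an orthogonal $F$-basis $(f_1,f_2,f_3)$ with $f_1,f_2\in W$.

The flags $(p,W_{\mathbb R})\in\Omega$ form a disc $\Omega_W$. This gives a compact curve
$$C=H(\mathbb Q)\backslash\,\Omega_W\times H(\mathbb A_f)/(U\cap H(\mathbb A_f))\longrightarrow M_U .$$

Let $\mathfrak u=\operatorname{Hom}(W_{\mathbb R},D_{\mathbb R})=\mathbb CE_{31}+\mathbb CE_{32}$, and let $\mathcal U$ be the associated flat bundle on $C$. The map $(p,u)\mapsto(1+u)(p,W_{\mathbb R})$ is an $H(\mathbb R)$-equivariant open immersion of $\Omega_W\times\mathfrak u$ into the flag variety. It induces a map to $M_U$ from a neighbourhood of the zero section of $\mathcal U$. On this neighbourhood, the action of $1+u$ identifies $\mathcal F$ with the pull-back of $\mathcal F|_C$.

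Taking the term of degree $m$ along the fibres gives the **Taylor coefficient**
$$t_m:H^1(M_U,\mathcal F)\longrightarrow H^1(C,\mathcal F\otimes\operatorname{Sym}^m\mathcal U^\vee).$$
On Dolbeault forms, one takes holomorphic derivatives along the fibres and restricts to the zero section. Throughout we put $n=m+1$.

**(2.2) The dual space.** The Serre dual of the target is $H^0(C,K_C\otimes\mathcal F^{-1}\otimes\operatorname{Sym}^m\mathcal U)$. Let $S_m$ be the union of these spaces over all levels.

A section is a sum $s=\sum_{i=0}^m s_i\,E_{31}^iE_{32}^{m-i}$, where $s_i$ is a function on $[H]$ of weight $(i,n-i)$. Since $[E_{12},E_{31}]=-E_{32}$, holomorphy means that $E_{12}s_i=(i+1)s_{i+1}$, with $s_n=0$. So $s\mapsto g=s_0$ identifies $S_m$ with the space of automorphic forms $g$ of weight $(0,n)$ such that $E_{12}^ng=0$.

Let $a_t\in H(\mathbb R)$ be the matrix with rows $(\cosh t,\sinh t)$ and $(\sinh t,\cosh t)$, and put $x=\tanh^2t$. We normalize the Haar measure on $H(\mathbb R)$ so that a function which is bi-invariant under the diagonal torus has integral
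$$\int_0^1 f(a_t)\,\frac{dx}{(1-x)^2}.$$
Arithmetic quotients then have rational volume, by Gauss–Bonnet. Hence the Tamagawa measure is the product of this measure with a measure on $H(\mathbb A_f)$ which gives rational volumes to compact open subgroups.

**Proposition 2.** *Up to a non-zero rational factor, the Serre pairing of $t_m(\omega_\varphi)$ with $s$ is*
$$P(\varphi,g)=\int_{[H]}(E_{32}^n\varphi)(h)\,g(h)\,dh .$$

*Proof.* The $c_{ij}$ are real analytic, so they extend holomorphically to a neighbourhood of $G(\mathbb R)$ in $GL_3(\mathbb C)$. Let $B^+$ and $B^-$ be the upper and lower triangular groups. The map $a\mapsto(aB^+,aB^-)$ gives a complexification of $\Omega$, whose two coordinates are the holomorphic and antiholomorphic variables.

To take holomorphic derivatives along the fibre at $h\in H(\mathbb R)$, we move the first coordinate to $(1+u)hB^+$ and keep the second at $hB^-$. This is the point $(1+u)h=h\exp u'$, where $u'=h^{-1}uh\in\mathfrak u$. Along the curve $z\mapsto(1+u)h\exp(zE_{12})$, the first coordinate is constant and the second is $h\exp(zE_{12})B^-$. So the component of the form in the direction of $C$ is $c_{12}(h\exp u')$.

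Now $E_{31}$ commutes with $E_{32}$ and kills $\varphi$. For $u'=\alpha E_{31}+\beta E_{32}$, the term of degree $m$ is therefore $\beta^m(E_{32}^n\varphi)(h)/m!$. It pairs only with $s_0$. Finally, the Serre trace $\frac1{2\pi i}\int_C$ corresponds, up to a rational factor, to the measure chosen above. ∎

**(2.3) The rational structure.** The points of $\Omega$ are Hodge structures in which $e_1,e_2,e_3$ have consecutive types [Ca3, (2.1)]. After a central twist, which changes neither $\mathcal F$ nor $\mathcal U$, these types are
$$(2,-2),\qquad(1,-1),\qquad(0,0).$$
Along $\Omega_W$ this is a Shimura datum for $H$. So $C$ and its automorphic vector bundles have canonical models over $\overline{\mathbb Q}$, compatible with $H(\mathbb A_f)$ and with Serre duality [Ha1], [Mi].

These models can be described concretely. Let $\mathcal E$ be an elliptic curve over $\overline{\mathbb Q}$ with complex multiplication by $F$. Let $p_F$ be a non-zero period of a holomorphic differential on $\mathcal E$ defined over $\overline{\mathbb Q}$, and put
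$$\varpi=p_F^2/\pi .$$
The variation on $W$ is $H^1(\mathcal A)\otimes_FH^1(\mathcal E)^{\otimes_F3}(2)$, where $\mathcal A$ is a family of abelian surfaces with an action of $F$. The models come from its algebraic de Rham cohomology.

At the special point $\mathbb Ce_1$, the surface is isogenous to $\mathcal E^2$, and the periods of $\mathcal E$ are $p_F$ and $\pi/p_F$. The de Rham generators are therefore $\varpi^2e_1$ and $\varpi e_2$. More generally, on a line of type $(r,-r)$ the de Rham structure is $\varpi^r$ times the Betti structure.

The component $s_0$ lies in a line of type $(-n,n)$. Hence
$$g(H(\mathbb A_f))\subset\varpi^{-n}\,\overline{\mathbb Q}\qquad\text{for every rational } g\in S_m. \tag{2}$$

**Definition.** A class $\omega$ is *rational* if $t_m(y\omega)$ is $\overline{\mathbb Q}$-rational for all $W$, all $m\ge0$ and all $y\in G(\mathbb A_f)$. We write $\mathcal M_{\rm rat}$ for the set of $\varphi\in\mathcal M$ such that $\omega_\varphi$ is rational.

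**(2.4) Decomposition of $S_m$.** Let $\Sigma$ be an irreducible automorphic representation of $H$ which meets $S_m$. Since $E_{12}^ng=0$, the representation $\Sigma_\infty$ has a lowest weight $(j,n-j)$. It is unitary, and it is not a character because $n\geq1$. So it is a holomorphic discrete series or limit, of weight $k=n-2j\ge1$. Its Harish-Chandra parameter is $(j+\frac12,\ n-j-\frac12)$.

The similitude group of $W$ is $(B^\times\times F^\times)/\mathbb Q^\times$ for an indefinite quaternion algebra $B$. By the Jacquet–Langlands correspondence,
$$\Sigma_F=\tau_F\otimes\chi,\qquad\chi_\infty=(z/|z|)^{\pm n},\qquad\chi|_{\mathbb A^\times}=\omega_\tau^{-1}, \tag{3}$$
where $\tau$ is generated by a holomorphic newform of weight $k$ and $\omega_\tau$ is its central character. In particular $\Sigma$ is tempered everywhere, by Deligne and Deligne–Serre.

Multiplicity one holds for $H$ [Ro], [KMSW]. Moreover $\Sigma_f$ determines $\Sigma_F$, and hence $k$. So $S_m$ is a multiplicity-free sum of irreducible $H(\mathbb A_f)$-modules $S_m(\Sigma)\simeq\Sigma_f$. Each of them is therefore defined over $\overline{\mathbb Q}$.

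## 3. The coefficients determine the class

**(3.1)** Put $v_n=E_{32}^nv\in\Pi_\infty$. Let $w\in\Sigma_\infty$ be a unit vector of weight $(0,n)$.

**Proposition 3.** *The integral*
$$I(n,j)=\int_{H(\mathbb R)}(hv_n,v_n)\,(hw,w)\,dh$$
*is a rational number. It is positive if $j=0$.*

*Proof.* In the model of (1.3), $E_{32}$ acts by $-\zeta_2\,\partial/\partial\zeta_3-\bar\zeta_3\,\partial/\partial\bar\zeta_2$. Thus $v_n=n!\,\bar\zeta_3^{\,n}\zeta_2^{-1}\bar\zeta_2^{-n-1}$. On the sphere, $z=\zeta_1$ is uniformly distributed on the unit disc, so
$$(a_tv_n,v_n)=\frac{n!^2}{\pi}\int_{|z|<1}\frac{(1-|z|^2)^n\,dA(z)}{(\cosh t-z\sinh t)(\cosh t-\bar z\sinh t)^{n+1}} .$$
Expand the denominator. The mean of $|z|^{2i}(1-|z|^2)^n$ is $i!\,n!/(n+i+1)!$, which gives
$$(a_tv_n,v_n)=n!^2\,(1-x)^{(n+2)/2}\sum_{i\ge0}\frac{x^i}{n+i+1}. \tag{4}$$

The classical formula for the holomorphic series is
$$(a_tw,w)=(1-x)^{k/2}Q_j(x),\qquad Q_j(x)={}_2F_1(-j,j+k;1;x). \tag{5}$$
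Here $Q_j\in\mathbb Q[x]$ has degree $j$. Write $(1-x)^{n-j-1}Q_j(x)=\sum_{l=0}^{n-1}r_lx^l$. Then
$$\frac{I(n,j)}{n!^2}=\sum_{l=0}^{n-1}r_l\sum_{i\ge0}\frac1{(i+l+1)(i+n+1)}=\sum_{l=0}^{n-1}\frac{r_l}{n-l}\sum_{i=l+1}^n\frac1i\ \in\ \mathbb Q .$$
For $j=0$ the integrand is positive. ∎

**(3.2) Theorem 1.** *Fix $W$ and $m\ge2$. If $\varphi\in\mathcal M$ satisfies $t_m(y\omega_\varphi)=0$ for all $y\in G(\mathbb A_f)$, then $\varphi=0$.*

*Proof.* Take $j=0$ and put $\mu(h)=(hw,w)$. This function is integrable, since $n\ge3$. For a compact open subgroup $U'\subset H(\mathbb A_f)$, the Poincaré series
$$g(h)=\sum_{\gamma\in H(\mathbb Q)}\mu(\gamma h_\infty)\,1_{U'}(\gamma h_f)$$
belongs to $S_m$. Choose $U'$ fixing $y\varphi$ and unfold $P(y\varphi,g)=0$. We find that the function
$$\Phi(a)=\int_{H(\mathbb R)}(E_{32}^n\varphi)(ah)\,\mu(h)\,dh,\qquad a\in G(\mathbb A),$$
vanishes on $G(\mathbb A_f)$.

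This function is continuous and left $G(\mathbb Q)$-invariant, so it is zero by real approximation. Its inner product with $E_{32}^n\varphi$ is $I(n,0)\|\varphi\|^2$. Proposition 3 gives $\varphi=0$. ∎

In particular, $\varphi\mapsto[\omega_\varphi]$ is injective.

**Corollary 1.** *The map $\mathcal M_{\rm rat}\otimes_{\overline{\mathbb Q}}\mathbb C\to\mathcal M$ is injective. If $\mathcal M(\Pi)$ contains a non-zero rational element, then $\Pi_f$ is defined over $\overline{\mathbb Q}$, and its Hecke eigenvalues are algebraic.*

*Proof.* The coefficients embed $\mathcal M$ in a product of spaces with $\overline{\mathbb Q}$-structures. Take a $\mathbb C$-linear relation between rational elements and expand it in a basis of $\mathbb C$ over $\overline{\mathbb Q}$. The resulting relations hold in every factor, hence in $\mathcal M$. This proves injectivity.

The space $\mathcal M_{\rm rat}\cap\mathcal M(\Pi)$ is stable under $G(\mathbb A_f)$. If it is non-zero, it spans the irreducible module $\mathcal M(\Pi)$, and so it is a $\overline{\mathbb Q}$-structure. ∎

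## 4. Some central values of $L$-functions

All $L$-functions are unitarily normalized. We omit their factors at a finite set $S$ of places containing $\infty$ and the ramified primes. The representations below are tempered and have algebraic Satake parameters, so enlarging $S$ changes the values only by factors in $\overline{\mathbb Q}^\times$.

**(4.1) Period formulas.** We use three theorems of the same shape. Let $\sigma$ be a cuspidal representation, tempered everywhere, of a group containing $X$. Let $\psi\in\sigma$ and $\psi'\in\bar\sigma$. With Tamagawa measures, the bilinear Petersson pairing $\langle\ ,\ \rangle$, and $S$ large,
$$\int_{[X]}\psi\ \int_{[X]}\psi'=c\,\mathcal L\int_{X(\mathbb Q_S)}\langle h\psi,\psi'\rangle\,dh,\qquad c\in\mathbb Q^\times. \tag{6}$$
The local integrals converge absolutely. The three cases are as follows; in the last two, one divides by the centre.

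* For $U(r)\subset U(r)\times U(r+1)$ and $\sigma=\sigma_1\otimes\sigma_2$, the Ichino–Ikeda formula [BCZ] gives
$$\mathcal L=\prod_{i=1}^{r+1}L(i,\eta^i)\cdot\frac{L(\frac12,\sigma_{1,F}\times\sigma_{2,F})}{L(1,\sigma_1,\mathrm{Ad})\,L(1,\sigma_2,\mathrm{Ad})}.$$
* For $F^\times\subset B^\times\times F^\times$ and $\sigma=\tau^B\otimes\chi$, Waldspurger's formula [Wa] gives
$$\mathcal L=\frac{\zeta(2)\,L(\frac12,\tau_F\otimes\chi)}{L(1,\eta)\,L(1,\tau,\mathrm{Ad})}.$$
* For $B^\times\subset(B^\times)^3$, Ichino's formula [Ic] gives
$$\mathcal L=\frac{\zeta(2)^2\,L(\frac12,\tau_1\times\tau_2\times\tau_3)}{\prod_iL(1,\tau_i,\mathrm{Ad})}.$$

We also use the following known fact (cf. [Ha4]).

**Lemma 1.** *At a finite place, let the representation be defined over $\overline{\mathbb Q}$ and let compact open subgroups have rational volume. Then the local integral in (6) of a $\overline{\mathbb Q}$-valued matrix coefficient is algebraic.*

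*Proof.* By the Cartan decomposition, the integral is a finite sum of series over cones of cocharacters. Subdivide these into simplicial cones, each lying in a Weyl chamber of the larger group.

On such a cone, the torus elements act on the vectors fixed by a small subgroup with Iwahori factorization through a commutative monoid of matrices over $\overline{\mathbb Q}$. The volumes of the double cosets are exponential functions on each face. Each series is therefore the value, in its domain of convergence, of a rational generating function with algebraic coefficients. ∎

**(4.2) Two theorems of Shimura.** Let $E=E^+F$, where $E^+$ is totally real of degree $d$.

**(S1)** Let $\lambda$ be a Hecke character of $E$ of type $(z/|z|)^r$, with $r\neq0$, at every embedding extending that of $F$. Put $s=\frac12$ if $r$ is odd and $s=1$ if $r$ is even. Then $L(s,\lambda)\in\pi^{ds}\varpi^{d|r|/2}\,\overline{\mathbb Q}$.

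This is [Sh1]. The periods are those of $\mathcal E^d$, because the CM type is induced from $F$.

**(S2)** Let $\Theta$ and $\tau'$ be holomorphic Hilbert eigenforms over $E^+$, of parallel weights $k_1>k_2\ge1$ of opposite parity, with $\Theta$ cuspidal. Then $L(\frac12,\Theta\times\tau')\in\pi^{-d}L(1,\Theta,\mathrm{Ad})\,\overline{\mathbb Q}$.

This is [Sh2, Theorem 4.2], combined with Rankin's formula for the Petersson norm.

**(4.3)** We consider Artin representations $R$ of $\operatorname{Gal}(\overline{\mathbb Q}/F)$ of two types.

* **Type (a).** $R=\operatorname{Ind}_E^F\psi$, where $E$ is a CM field with $[E:F]\le3$ and $\psi$ is a character of finite order.
* **Type (b).** $R$ corresponds to $\tau_{1,F}\otimes\chi_1$, where $\tau_1$ is a newform of weight one, and $\chi_1$ has finite order with $\chi_1|_{\mathbb A^\times}=\eta\,\omega_{\tau_1}^{-1}$.

**Proposition 4.** *Let $\tau$ and $\chi$ be as in (3), with $n=k+2j$. If $R$ is of type (a) or (b) and has dimension $d$, then*
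$$L(\tfrac12,\tau_F\otimes\chi\otimes R)\in(\pi\varpi^n)^d\,\overline{\mathbb Q}.$$

*Proof.* (a) The form $\tau$ has a base change to $E^+$, by Langlands and [JPS]. It is holomorphic of parallel weight $k$, as one sees by passing to the Galois closure, which is totally real and solvable.

Put $\lambda=(\chi\circ N_{E/F})\psi$, and let $\Theta$ be its automorphic induction to $E^+$. This is a cusp form of weight $n+1>k$, and our value is $L(\frac12,\Theta\times\tau_{E^+})$. By (S1),
$$L(1,\Theta,\mathrm{Ad})=L(1,\eta_{E/E^+})\,L(1,\lambda/\lambda^c)\approx(\pi^2\varpi^n)^d. \tag{7}$$
Now apply (S2).

(b) Let $\Theta$ be induced from $\chi\chi_1$. Our value is $L(\frac12,\Theta\times\tau\times\tau_1)$. The weights are $n+1,k,1$, and the product of the central characters is trivial. Such triple products are treated in [HK1]; we give a proof which includes weight one.

Assume that the value is non-zero. By [HK2], the trilinear period is non-zero on the transfers to some quaternion algebra $B$. This algebra is split at infinity, because $\tau_1$ has weight one. It contains $F$, because $\Theta_v$ can be square-integrable only where $F_v$ is a field. Use $F\subset B$ to define weights.

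Call a form on $B^\times$ of weight $\pm\ell$ *algebraic* if its values on $B^\times(\mathbb A_f)$ lie in $\varpi^{\ell/2}\overline{\mathbb Q}$. By the theory of nearly holomorphic forms [Sh1], [Ha1], these forms give a $\overline{\mathbb Q}$-structure on each weight space of each cuspidal representation of holomorphic type. A product of two such cusp forms, with weights of the same sign, is algebraic and nearly holomorphic (or nearly antiholomorphic). Its components in the cuspidal representations are therefore algebraic.

Let $\sigma$ be one of $\Theta,\tau,\tau_1$. Take non-zero algebraic forms $f\in\sigma^B$ and $f'\in\bar\sigma^B$ of weights $\ell$ and $-\ell$. After translating them, we may assume that their periods against some character of $\mathbb A_F^\times$ and its inverse are non-zero. These periods are finite sums, so their product is $\approx\varpi^\ell$. Waldspurger's formula, Lemma 1 and part (a) with $d=1$ show that the pairing of algebraic forms of opposite weights takes its values in
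$$\pi^{-2}L(1,\sigma,\mathrm{Ad})\,\overline{\mathbb Q}. \tag{8}$$

Apply Ichino's formula to algebraic vectors $\psi$ of weights $(-n-1,n,1)$ and $\psi'$ of the opposite weights. By (5) and the Chu–Vandermonde identity, the archimedean integral is a non-zero rational multiple of
$$\int_0^1(1-x)^{k+j-1}Q_j(x)\,dx=\frac{j!}{(k+j)(k+j+1)\cdots(k+2j)} .$$
We can choose the vectors so that the finite integrals are non-zero as well. By (8) and Lemma 1, the right side of (6) is then $\approx\pi^{-2}L(\frac12,\Theta\times\tau\times\tau_1)$.

Each period on the left side pairs two algebraic forms attached to $\Theta$. By (7) and (8), it lies in $\varpi^n\overline{\mathbb Q}$. The $L$-value therefore lies in $\pi^2\varpi^{2n}\overline{\mathbb Q}$. ∎

## 5. Rationality of the classes of Maass type

**(5.1) A bilinear form.** Formula (6) naturally computes the absolute value of a period. To reach the period itself, we use an involution.

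Let $\theta$ be complex conjugation of the coordinates in the basis $(f_1,f_2,f_3)$. It induces automorphisms over $\mathbb Q$ of $G$, of $H$ and of $T=U(Ff_1)$. For a function $\varphi$ put $\varphi^\theta=\varphi\circ\theta$.

Locally, $\theta$ takes every irreducible representation to its contragredient [MVW]. By multiplicity one, $\Pi^\theta=\bar\Pi$ and $\Sigma^\theta=\bar\Sigma$. Thus
$$b(\varphi_1,\varphi_2)=\langle\varphi_1,\varphi_2^\theta\rangle$$
defines non-degenerate bilinear forms on $\mathcal M(\Pi)$ and on $S_m(\Sigma)$. They satisfy $b(y\varphi_1,\theta(y)\varphi_2)=b(\varphi_1,\varphi_2)$. By Schur's lemma this property determines them up to a scalar. Hence, on a $\overline{\mathbb Q}$-form of the representation, $b$ takes its values in a single $\overline{\mathbb Q}$-line.

For $\Pi$, this line does not depend on $W$ or on the basis. Indeed, another conjugation has the form $\theta'=\gamma\theta$ with $\gamma\in G(\mathbb Q)$. Viewing $\varphi$ as a function on frames and on $G(\mathbb A_f)$, left invariance gives $\varphi^{\theta'}=(\gamma_f^{-1}\varphi)^\theta$.

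Suppose that $\Pi_f$ is defined over $\overline{\mathbb Q}$. By rescaling, we obtain a $G(\mathbb A_f)$-stable $\overline{\mathbb Q}$-structure $\mathcal M(\Pi)_0$ on $\mathcal M(\Pi)$ on which $b$ takes its values in
$$\pi^{-6}L(1,\Pi,\mathrm{Ad})\,\overline{\mathbb Q}. \tag{9}$$

**(5.2) Theorem 2.** *Let $\Pi$ be tempered everywhere, with $\Pi_f$ defined over $\overline{\mathbb Q}$. For every $W$, every $m$, every $\varphi\in\mathcal M(\Pi)_0$ and every rational $g\in S_m(\Sigma)$,*
$$P(\varphi,g)^2\ \in\ \frac{L(\frac12,\Pi_F\times\Sigma_F)}{(\pi\varpi^n)^3}\ \overline{\mathbb Q}.$$

*Proof.* Let $\beta\overline{\mathbb Q}$ be the line of values of $b$ on the rational elements of $S_m(\Sigma)$. We first compute $\beta$.

By real approximation, a non-zero element of $S_m$ does not vanish identically on $H(\mathbb A_f)$. So we can choose a rational $g_1\in S_m(\Sigma)$ with $g_1(1)\ne0$. It is invariant under $T(\mathbb R)$, because its weight is $(0,n)$. Hence there is a character $\xi$ of finite order such that
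$$q=\int_{[T]}g_1(t)\,\xi(t)\,dt\ne0 .$$
This integral is a finite sum, so (2) gives $q\approx\varpi^{-n}$.

Apply (6) for $U(1)\subset U(2)$ to the vector $\xi\otimes g_1$ and its transform by $\theta$. Both periods equal $q$, and the archimedean integral is trivial. Lemma 1 gives
$$\varpi^{-2n}\approx\frac{\zeta(2)\,L(\frac12,\Sigma_F\otimes\xi_F)}{L(1,\Sigma,\mathrm{Ad})}\,\beta .$$
In particular the central value is non-zero, and it is $\approx\pi\varpi^n$ by Proposition 4. Therefore
$$\beta\approx(\pi\varpi^n)^{-3}\,L(1,\Sigma,\mathrm{Ad}). \tag{10}$$

Now apply (6) for $U(2)\subset U(3)$ to the vector $g\otimes E_{32}^n\varphi$ and its transform by $\theta$. Both periods equal $P(\varphi,g)$.

On the complexified Lie algebra, both $\theta$ and complex conjugation send $E_{32}$ to $E_{23}$. So $(E_{32}^n\varphi)^\theta=E_{23}^n\varphi^\theta$ has archimedean component $\bar v_n$. The integral over $H(\mathbb Q_S)$ in (6) is thus
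$$I(n,j)\int_{H(\mathbb Q_{S\smallsetminus\infty})}b(h\varphi,\varphi)\,b(hg,g)\,dh .$$
By Proposition 3, Lemma 1 and (9), it lies in $\pi^{-6}L(1,\Pi,\mathrm{Ad})\,\beta\,\overline{\mathbb Q}$. Since $L(1,\eta)\zeta(2)L(3,\eta)\approx\pi^6$, we get
$$P(\varphi,g)^2\in\frac{L(\frac12,\Pi_F\times\Sigma_F)}{L(1,\Sigma,\mathrm{Ad})}\,\beta\,\overline{\mathbb Q}.$$
Substituting (10) proves the theorem. ∎

**(5.3) Theorem 3.** *Suppose that $\Pi$ is endoscopic, or that $\Pi_F$ corresponds to a sum of Artin representations of type (a). Then the rational classes form a $\overline{\mathbb Q}$-structure on $\mathcal M(\Pi)$. This structure is $\mathcal M(\Pi)_0$.*

*Proof.* We first check that in the endoscopic case $\Pi_F$ is a sum of representations of types (a) and (b). A one-dimensional summand is trivial at infinity, so it has finite order and is of type (a).

By [Ro], a cuspidal summand of rank two has the form $\tau_{1,F}\otimes\chi_1$ with $\chi_1|_{\mathbb A^\times}=\eta\,\omega_{\tau_1}^{-1}$. Its archimedean parameter is trivial. After twisting by a power of the norm, $\chi_{1,\infty}$ is therefore trivial, and $\tau_{1,\infty}$ is induced from two characters of order at most two. Their product is the sign character, because $\eta$ is odd. So $\tau_1$ has weight one, and the summand is of type (b) by Deligne–Serre.

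In all cases, the local parameters of $\Pi_F$ have finite image. By the compatibility of local and global base change [Ro], $\Pi$ is tempered everywhere. Moreover, each finite component $\Pi_v$ is a constituent of a representation induced from a supercuspidal one whose central character has finite order. Hence $\Pi_f$ is defined over $\overline{\mathbb Q}$, and Theorem 2 applies.

The dimensions of the summands add up to three, so Proposition 4 gives
$$L(\tfrac12,\Pi_F\times\Sigma_F)\in(\pi\varpi^n)^3\,\overline{\mathbb Q}$$
for every $\Sigma$. By Theorem 2, $P(\varphi,g)$ is algebraic for every $\varphi\in\mathcal M(\Pi)_0$ and every rational $g\in S_m(\Sigma)$. By (2.4), the same holds for every rational $g\in S_m$.

Proposition 2 and Serre duality now show that $t_m(\omega_\varphi)$ is rational, for all $W$ and $m$. Since $\mathcal M(\Pi)_0$ is stable under $G(\mathbb A_f)$, it consists of rational classes. By Corollary 1, $\mathcal M(\Pi)$ contains no others. ∎

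**Remark 1.** Let $\rho$ be an irreducible even two-dimensional Artin representation of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ with solvable image. By Langlands and Tunnell, it comes from a Maass form of eigenvalue $1/4$. The representation $\operatorname{Ad}\rho$ cuts out a totally real field, and it is a sum of representations induced from characters of subfields of degree at most three. Theorem 3 therefore applies to the adjoint lift of this Maass form to $G$. This covers the dihedral, tetrahedral and octahedral cases.

**Remark 2.** By (9), the pairing $b$ of two rational classes lies in $\pi^{-6}L(1,\Pi,\mathrm{Ad})\overline{\mathbb Q}$. By the functional equation, this line is spanned by the leading coefficient at $s=0$ of the adjoint Artin $L$-function, which has a zero of order three there. Stark's conjecture would identify it with a regulator of units.

## 6. Classes of degree two

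Since $\mathcal F^2$ is the canonical bundle, a closed $(0,2)$-form with values in $\mathcal F$ can be integrated against $\omega_\varphi$, provided it has compact support or rapid decay. We define the cuspidal cohomology $H^2_{\rm cusp}(M_U,\mathcal F)$ as the dual of $\mathcal M^U$. Each such form then has a class in it. Forms of deeper level are brought down to level $U$ by the trace.

**(6.1) Cycle classes.** Given $W$, $y$ and $s\in S_m$, the linear form $\omega\mapsto\langle t_m(y\omega),s\rangle$ is a closed current supported on a compact curve. It defines a class in $H^2_c(M_U,\mathcal F)$, and hence in $H^2_{\rm cusp}(M_U,\mathcal F)$. Let $Z_U$ be the $\overline{\mathbb Q}$-span of these cuspidal classes, for $s$ rational.

**Corollary 2.** *The space $Z_U$ spans $H^2_{\rm cusp}(M_U,\mathcal F)$ over $\mathbb C$. For every $\Pi$ as in Theorem 3, its image in the dual of $\mathcal M(\Pi)^U$ is a $\overline{\mathbb Q}$-structure.*

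*Proof.* The first assertion is Theorem 1. By Theorem 3, the elements of $Z_U$ take algebraic values on $\mathcal M(\Pi)_0^U$. Since they span the dual, they form the dual $\overline{\mathbb Q}$-structure. ∎

**(6.2) Cup products.** A Picard cusp form of weight $k$ is a cusp form $f$ of weight $(0,-k,0)$ killed by $E_{21},E_{23},E_{13},E_{31}$. Let $f'$ be the complex conjugate of another such form.

In Dolbeault cohomology, Carayol's transforms [Ca2] are, up to non-zero constants, the closed forms
$$\mathcal P(f)=(f,0,0),\qquad\mathcal P'(f')=(0,0,f').$$
Their values lie in two line bundles whose product is $\mathcal F$. The cuspidal class of $\mathcal P(f)\cup\mathcal P'(f')$ is therefore proportional to $\varphi\mapsto\int_{[G]}\varphi ff'$.

The next statement was expected at the end of [Ca3]. The compact case is due to Carayol [Ca1].

**Theorem 4.** *Fix $k\ge5$. The classes $\mathcal P(f)\cup\mathcal P'(f')$, with $f$ and $f'$ cuspidal of weight $k$ and of arbitrary level, span $H^2_{\rm cusp}(M_U,\mathcal F)$.*

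*Proof.* Suppose that $\varphi\in\mathcal M^U$ is orthogonal to all these classes. Then so is every translate $y\varphi$.

The function $\mu(a)=a_{22}^{-k}$ is integrable on $G(\mathbb R)$. So the Poincaré series
$$f_{U'}(a)=\sum_{\gamma\in G(\mathbb Q)}\mu(\gamma a_\infty)\,1_{U'}(\gamma a_f)$$
are Picard cusp forms. As $U'$ shrinks, their restrictions to $G(\mathbb R)$ remain uniformly bounded and tend to $\mu$.

Unfold $\int_{[G]}(y\varphi)\,f_{U'}\overline{f_{U'}}=0$ and pass to the limit. This gives
$$\int_{G(\mathbb R)}\varphi(ya)\,|\mu(a)|^2\,da=0\qquad\text{for all }y\in G(\mathbb A_f).$$
By real approximation, convolution with $|\mu|^2$ kills $\varphi$. But $|\mu|^2$ is bi-invariant under $K$, so it acts on $\varphi$ by the scalar $\int|\mu(a)|^2(av,v)\,da$. This scalar is positive, by (4) with $n=0$. Hence $\varphi=0$. ∎

**Final comment.** It is natural to conjecture that $\mathcal M_{\rm rat}$ spans $\mathcal M$. By Corollary 1, this would imply that all forms of Maass type have algebraic Hecke eigenvalues. In the other direction, Theorem 2 shows that it would follow from Langlands' conjecture for these forms together with the relation
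$$L(\tfrac12,\Pi_F\times\Sigma_F)\in(\pi\varpi^n)^3\,\overline{\mathbb Q}$$
predicted by Deligne's conjecture.

The first case not reached here among adjoint lifts of Maass forms is the even icosahedral one. Brauer induction expresses the central value there as a quotient of values of the kind treated in §4, but the denominator may vanish.
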